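\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Marginals of a decomposable stationary distribution\\ of an SRBM: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the stationary distribution of a semimartingale reflecting Brownian motion (SRBM) in an orthant is the product of two of its marginals. A theorem of Dai, Miyazawa and Wu says that each marginal is then the stationary distribution of an explicit SRBM of lower dimension, whose reflection matrix is completely-$\cS$. We give a short proof of the full theorem. Separating variables in the basic adjoint relationship shows that each marginal satisfies a whole affine family of such relationships. One member of the family has the required data, and a maximum principle applied to nearby members gives the completely-$\cS$ property. The same computation yields the decomposability criterion of these authors for feed-forward systems.
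\end{abstract}

\section{Introduction}

This paper is about a semimartingale reflecting Brownian motion (SRBM) in the orthant $\R^d_+$. Its data are a positive definite covariance matrix $\Sigma$, a drift $\mu\in\R^d$ and a completely-$\cS$ reflection matrix $R$; matrix classes are recalled in Appendix~\ref{app:matrix}. The process satisfies
\[
 Z(t)=Z(0)+X(t)+RY(t)\in\R^d_+,\qquad t\ge0 .
\]
Here $X$ is a $(\Sigma,\mu)$-Brownian motion, and each $Y_j$ is a continuous nondecreasing process that starts from $0$ and grows only when $Z_j=0$. The precise definition, existence and uniqueness in law can be found in \cite{TW}. We suppose that $Z$ has a stationary distribution $\pi$. It is known \cite{BDH} that this forces
\begin{equation}\label{eq:stable}
 R \text{ to be nonsingular and } R^{-1}\mu<0 .
\end{equation}

Split $J=\{1,\dots,d\}$ into two disjoint nonempty sets $K$ and $L$. Following Dai, Miyazawa and Wu \cite{DMW}, we call $\pi$ \emph{decomposable} with respect to $(K,L)$ if the two blocks of coordinates are independent under $\pi$. The case in which all coordinates are independent is the classical product form, which Harrison and Williams \cite{HWa,HWb} characterized by a skew symmetry condition. The main theorem of \cite{DMW} identifies the two factors of a decomposable $\pi$ as stationary distributions of smaller SRBMs. Our aim is to simplify its proof.

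The proof in \cite{DMW}, which is the only one we know of, works with the process $R^{-1}Z$. It applies It\^o's formula three times, twice to truncated functions that require limiting arguments. It then uses the Riemann--Lebesgue lemma, and passes from Fourier to Laplace transforms by a boundary uniqueness theorem for analytic functions. We need none of these steps. We write the basic adjoint relationship (BAR) as an identity between a quadratic form and certain ratios of transforms. Under decomposability the variables in this identity separate, which forces some combinations of the ratios to be linear functions. Adding multiples of these linear relations to the identity gives a family of BARs for a marginal, and the whole theorem is read off from this family.

Several ingredients are borrowed. The factorization of the boundary measures and its proof by a limit are from \cite[Lemma 2]{DMW}; we repeat the argument in Lemma~\ref{lem:split}. Our substitution $\theta=\imath(R^{-1})\T(\eta,0)$ is the transform counterpart of their use of $R^{-1}Z$. For product form distributions, our quadratic identity appears in \cite[Lemma 2]{DMWgeo}. Lemma~\ref{lem:max} is a weak, stationary version of the necessity of the completely-$\cS$ condition \cite{RW}, and we prove it with a barrier function of the kind familiar from elliptic maximum principles. What we add is the family of BARs in Lemma~\ref{lem:family} and its use to prove the completely-$\cS$ property.

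The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} contains some remarks. Results of \cite{DMW} are numbered as in its arXiv version. Our notation is as follows, for $U,V\subset J$.
\begin{center}
\begin{tabular}{ll}
 $A^{UV}$ & the submatrix of $A$ with rows in $U$ and columns in $V$\\
 $x^U$ & the subvector of $x$ with entries in $U$\\
 $\pi^U$ & the image of a measure $\pi$ under $z\mapsto z^U$\\
 $F_j$ & the face $\{z\in\R^d_+:z_j=0\}$\\
 $e_j$, $\imath$ & the $j$th unit vector, the imaginary unit\\
 $\br{x,y}$ & $\sum_i x_iy_i$, without conjugation for complex vectors
\end{tabular}
\end{center}
Inequalities between vectors are entrywise.

\section{Main results}\label{sec:main}

Put $Q=R^{-1}$. Whenever $Q^{UU}$ is nonsingular, set
\[
 \tilde R(U)=(Q^{UU})^{-1},\qquad
 \tilde\mu(U)=\tilde R(U)(Q\mu)^U,\qquad
 \tilde\Sigma(U)=\tilde R(U)(Q\Sigma Q\T)^{UU}\tilde R(U)\T .
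\]

\begin{theorem}[{\cite[Theorem 1]{DMW}}]\label{thm:marg}
Let $\Sigma$ be positive definite and $R$ completely-$\cS$. Suppose that the $(\Sigma,\mu,R)$-SRBM has a stationary distribution $\pi$ which is decomposable with respect to $(K,L)$. Then the following hold for each $U\in\{K,L\}$.
\begin{enumerate}
\item[(a)] $Q^{UU}$ is nonsingular and $\tilde R(U)$ is completely-$\cS$.
\item[(b)] $\pi^U$ is the stationary distribution of the $(\tilde\Sigma(U),\tilde\mu(U),\tilde R(U))$-SRBM.
\end{enumerate}
\end{theorem}

\begin{remark}
The delicate assertion is the completely-$\cS$ property. The argument for it in \cite[Lemma 4]{DMW} finds, for each row of $\tilde R(K)$, a positive vector whose product with that row is positive. That vector depends on the row, whereas the $\cS$ property asks for one vector that serves all rows. For instance, $\left(\begin{smallmatrix}1&-2\\-2&1\end{smallmatrix}\right)$ has the first property but not the second. A further argument therefore seems to be needed, and Step~3 of our proof supplies one.
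\end{remark}

The second theorem of \cite{DMW} comes out of the same identities. To state it, let $\Lambda$ be the diagonal matrix with entries $\Lambda_{ii}=\Sigma_{ii}/(2R_{ii})$, $i\in K$.

\begin{theorem}[{\cite[Theorem 2]{DMW}}]\label{thm:ff}
Let $\Sigma$ be positive definite and $R$ completely-$\cS$ with $R^{KL}=0$, and let the $(\Sigma,\mu,R)$-SRBM have a stationary distribution $\pi$. If $\pi$ is decomposable with respect to $(K,L)$ and $\pi^K$ has product form, then
\begin{equation}\label{eq:cond}
 \Sigma^{KK}=R^{KK}\Lambda+\Lambda(R^{KK})\T,\qquad \Sigma^{LK}=R^{LK}\Lambda .
\end{equation}
In the other direction, if \eqref{eq:cond} holds and the $(\Sigma^{LL},\tilde\mu(L),R^{LL})$-SRBM has a stationary distribution, then $\pi$ is decomposable with respect to $(K,L)$ and $\pi^K$ has product form.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The basic adjoint relationship}

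In this subsection independence plays no role. Let $\pi$ be a probability measure on $\R^d_+$, and let $\nu=(\nu_j)_{j\in J}$ be finite nonnegative measures with $\nu_j$ concentrated on $F_j$. Given a symmetric matrix $\Sigma$, a vector $\mu$ and an arbitrary square matrix $R$, write $\cG f=\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_jf+\br{\mu,\nabla f}$. We say that $(\pi,\nu)$ \emph{solves the BAR for $(\Sigma,\mu,R)$} if
\begin{equation}\label{eq:bar}
 \int\cG f\,d\pi+\sum_{j\in J}\int[R\T\nabla f]_j\,d\nu_j=0
\end{equation}
for all $f\in C^2_b(\R^d_+)$, the $C^2$ functions that are bounded together with their first two derivatives.

Besides \eqref{eq:stable}, we use two standard facts about SRBMs, both of which are also used in \cite{DMW}. In both, $\Sigma$ is positive definite and $R$ is completely-$\cS$.
\begin{enumerate}
\item[(F1)] A stationary distribution $\pi$ of the SRBM is unique and is equivalent to Lebesgue measure on $\R^d_+$. The boundary measures $\nu_j(\cdot)=\mathbb E_\pi\int_0^1 1\{Z(t)\in\cdot\}\,dY_j(t)$ are finite, and $(\pi,\nu)$ solves the BAR \cite{HWa,DH}. Moreover, $\nu_i(F_j)=0$ for $i\ne j$ \cite[Theorem 1]{RW}.
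\item[(F2)] If $(\pi,\nu)$ solves the BAR and $\pi$ has a density, then $\pi$ is the stationary distribution of the SRBM. This is due to Dai and Kurtz \cite{DK}; see \cite[Proposition 1]{DD}, and \cite{KR} for more general reflected diffusions.
\end{enumerate}

For $\theta\in\mathbb C^d$ with $\Re\theta\le0$, let
\[
 \varphi(\theta)=\int e^{\br{\theta,z}}\pi(dz),\qquad
 \varphi_j(\theta)=\int e^{\br{\theta,z}}\nu_j(dz),\qquad m_j=\varphi_j(0).
\]
Call such a $\theta$ \emph{admissible} if $\varphi(\theta)\ne0$. All real $\theta\le0$ are admissible, and so are all purely imaginary $\theta$ near $0$. For admissible $\theta$, define the vector $\psi(\theta)$ by
\[
 \psi_j(\theta)=\frac{\varphi_j(\theta)}{\varphi(\theta)}-m_j,\qquad j\in J .
\]
Note that $\psi(0)=0$.

\begin{lemma}\label{lem:quad}
If $(\pi,\nu)$ solves the BAR for $(\Sigma,\mu,R)$, then $\mu=-Rm$ and
\begin{equation}\label{eq:quad}
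 \tfrac12\br{\theta,\Sigma\theta}+\br{\theta,R\psi(\theta)}=0
\end{equation}
for all admissible $\theta$. Conversely, if \eqref{eq:quad} holds for all real $\theta\le0$, then $(\pi,\nu)$ solves the BAR for $(\Sigma,-Rm,R)$.
\end{lemma}

\begin{proof}
For $f(z)=e^{\br{\theta,z}}$ with $\Re\theta\le0$, equation \eqref{eq:bar} reads
\begin{equation}\label{eq:mgf}
 \bigl(\tfrac12\br{\theta,\Sigma\theta}+\br{\mu,\theta}\bigr)\varphi(\theta)+\sum_{i\in J}[R\T\theta]_i\,\varphi_i(\theta)=0 .
\end{equation}
Replace $\theta$ by $t\theta$, divide by $t$ and let $t\downarrow0$. This gives $\br{\mu+Rm,\theta}=0$, so $\mu=-Rm$. With this $\mu$, equation \eqref{eq:quad} is \eqref{eq:mgf} divided by $\varphi(\theta)$. The converse holds because the exponentials with real $\theta\le0$ are enough test functions for \eqref{eq:bar}; this routine fact is proved in Appendix~\ref{app:exp}.
\end{proof}

The next lemma is a maximum principle. It puts no assumption on $R$.

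\begin{lemma}\label{lem:max}
Let $(\pi,\nu)$ solve the BAR for $(\Sigma,\mu,R)$, where $\Sigma$ is positive definite and $\pi$ is equivalent to Lebesgue measure on $\R^d_+$. Then there is no nonzero $v\ge0$ such that $[R\T v]_j<0$ for all $j$ with $v_j>0$.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a vector, and let $S=\{j:v_j>0\}$. Let $p_j=0$ for $j\in S$ and $p_j=1$ for $j\notin S$, and put
\[
 h(z)=\br{v,z}+|z-p|^2,\qquad N=\{z\in\R^d_+:h(z)<\varepsilon\}.
\]
Then $h(p)=0$, $\nabla h(p)=v$, and $h(z)\ge|z-p|^2$ on $\R^d_+$. So $N$ is a neighborhood of $p$ in $\R^d_+$ that shrinks to $p$ as $\varepsilon\downarrow0$. By continuity we can fix $\varepsilon>0$ so small that, throughout $N$,
\[
 z_j>0\ \ (j\notin S),\qquad [R\T\nabla h]_j<0\ \ (j\in S),\qquad \br{\nabla h,\Sigma\nabla h}>\varepsilon|\cG h| .
\]
The function $f=\max(\varepsilon-h,0)^3$ is in $C^2_b(\R^d_+)$, and its first two derivatives vanish off $N$. On $N$,
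\[
 \nabla f=-3(\varepsilon-h)^2\nabla h,\qquad
 \cG f=3(\varepsilon-h)\bigl(\br{\nabla h,\Sigma\nabla h}-(\varepsilon-h)\cG h\bigr)>0 .
\]
Hence the first integral in \eqref{eq:bar} is positive. The $j$th boundary integral is nonnegative for $j\in S$, and it is zero for $j\notin S$ because $F_j$ does not meet $N$. This contradicts \eqref{eq:bar}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:marg}}

Let $\pi$ be as in the theorem and let $\nu$ be its boundary measures. By symmetry it is enough to treat $U=K$. Write $\theta=(x,y)$ with $x=\theta^K$ and $y=\theta^L$. Decomposability means that $\varphi(x,y)=\varphi(x,0)\varphi(0,y)$. Thus $(x,y)$ is admissible exactly when $(x,0)$ and $(0,y)$ are, and we then also call $x$ and $y$ admissible. Set
\[
 a(x)=\psi(x,0)^K,\qquad b(y)=\psi(0,y)^L,\qquad\text{so that } a(0)=0,\ b(0)=0 .
\]

\begin{lemma}\label{lem:split}
For all admissible $x$ and $y$, we have $\psi(x,y)=(a(x),b(y))$.
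\end{lemma}

\begin{proof}
Divide \eqref{eq:mgf} by $\theta_j$ and let $\theta_j\to-\infty$ through real values, keeping the other entries fixed. The transform $\varphi_j$ does not depend on $\theta_j$. For $i\ne j$ we have $\varphi_i(\theta)\to0$ by dominated convergence, since $\nu_i(F_j)=0$. The coefficient of $\varphi$ in \eqref{eq:mgf} is asymptotic to $\frac12\Sigma_{jj}\theta_j^2$. Therefore
\[
 R_{jj}\,\varphi_j(\theta)=-\tfrac12\Sigma_{jj}\lim_{\theta_j\to-\infty}\theta_j\varphi(\theta).
\]
If $j\in K$, the factor $\varphi(0,y)$ comes out of the limit. As $R_{jj}>0$, we get $\varphi_j(x,y)=\varphi_j(x,0)\varphi(0,y)$, that is, $\psi_j(x,y)=\psi_j(x,0)$. The case $j\in L$ is symmetric.
\end{proof}

We now separate variables. Insert Lemma~\ref{lem:split} into \eqref{eq:quad}. Taking $y=0$ gives
\begin{equation}\label{eq:K}
 \tfrac12\br{x,\Sigma^{KK}x}+\br{x,R^{KK}a(x)}=0 ,
\end{equation}
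and taking $x=0$ gives the analogous equation in $y$. Subtracting these two equations from \eqref{eq:quad} leaves
\begin{equation}\label{eq:mixed}
 \br{y,\Sigma^{LK}x+R^{LK}a(x)}+\br{x,R^{KL}b(y)}=0 .
\end{equation}
Put $y=-e_\ell$ for $\ell\in L$. Then
\[
 [R^{LK}a(x)]_\ell=-[\Sigma^{LK}x]_\ell+\br{x,R^{KL}b(-e_\ell)},
\]
and the right side is a linear function of $x$ with real coefficients. So there is a real matrix $M$ such that
\begin{equation}\label{eq:lin}
 R^{LK}a(x)=-Mx\qquad\text{for all admissible }x .
\end{equation}
For any real $|K|\times|L|$ matrix $B$, define
\[
 R_B=R^{KK}+BR^{LK},\qquad \Sigma_B=\Sigma^{KK}+BM+(BM)\T .
\]

\begin{lemma}\label{lem:family}
For every $B$ and every admissible $x$,
\begin{equation}\label{eq:family}
 \tfrac12\br{x,\Sigma_Bx}+\br{x,R_Ba(x)}=0 .
\end{equation}
Consequently $\pi^K$ and $(\nu_j^K)_{j\in K}$ solve the BAR in $\R^{|K|}_+$ for $(\Sigma_B,-R_Bm^K,R_B)$.
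\end{lemma}

\begin{proof}
By \eqref{eq:lin} we have $\br{x,BMx}+\br{x,BR^{LK}a(x)}=0$. Adding this to \eqref{eq:K} gives \eqref{eq:family}. The measures $\pi^K$ and $\nu^K_j$ have transforms $\varphi(x,0)$ and $\varphi_j(x,0)$, so their function $\psi$ is $a$, and Lemma~\ref{lem:quad} applies.
\end{proof}

The theorem now follows in three steps.

\medskip\noindent
\emph{Step 1: $Q^{KK}$ is nonsingular.}
For real $\eta\in\R^{|K|}$ near $0$, the vector $\theta=\imath Q\T(\eta,0)$ is admissible. It satisfies $R\T\theta=\imath(\eta,0)$ and $\theta^K=\imath(Q^{KK})\T\eta$. By Lemma~\ref{lem:split}, equation \eqref{eq:quad} becomes
\begin{equation}\label{eq:eta}
 \tfrac12\br{\eta,(Q\Sigma Q\T)^{KK}\eta}=\imath\bigl\langle\eta,\,a\bigl(\imath(Q^{KK})\T\eta\bigr)\bigr\rangle .
\end{equation}
If $(Q^{KK})\T\eta=0$, the right side vanishes because $a(0)=0$. Then $\eta=0$, because $Q\Sigma Q\T$ is positive definite. So $Q^{KK}$ is nonsingular. From here on we omit the argument $K$ from $\tilde\Sigma$, $\tilde\mu$ and $\tilde R$.

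\medskip\noindent
\emph{Step 2: $(\tilde\Sigma,\tilde\mu,\tilde R)$ belongs to the family.}
Let $C=\tilde RQ^{KL}$. Multiplying $Q^{KK}R^{KK}+Q^{KL}R^{LK}=I$ on the left by $\tilde R$ gives $R_C=\tilde R$. Since $m=-Q\mu$, we also have $-R_Cm^K=\tilde\mu$. For real $\xi$ near $0$, use \eqref{eq:eta} with $\eta=\tilde R\T\xi$, and \eqref{eq:family} with $B=C$ and $x=\imath\xi$. They give
\[
 \tfrac12\br{\xi,\tilde\Sigma\xi}=\imath\br{\xi,\tilde Ra(\imath\xi)}=\tfrac12\br{\xi,\Sigma_C\xi}.
\]
Both matrices are symmetric, so $\Sigma_C=\tilde\Sigma$. This matrix is positive definite by its definition.

\medskip\noindent
\emph{Step 3: $\tilde R$ is completely-$\cS$.}
Suppose not. Applying (M1) of Appendix~\ref{app:matrix} to a principal submatrix that is not an $\cS$-matrix, and padding with zeros, we obtain a nonzero $u\ge0$ in $\R^{|K|}$ with
\[
 [\tilde R\T u]_j\le0\qquad\text{for all } j\in S:=\{j\in K:u_j>0\}.
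\]
To use Lemma~\ref{lem:max} we must make these inequalities strict, and we do so by moving within the family. Since $R$ is completely-$\cS$, (M2) provides $w\in\R^{|K|}$ that vanishes off $S$ and has $[(R^{KK})\T w]_j>0$ for all $j\in S$. For small $\delta>0$, put
\[
 v=u-\delta w,\qquad B=C+\delta\,\frac{v\,w\T C}{|v|^2}.
\]
Then $v\ge0$ and $v$ has support $S$. As $\delta\downarrow0$ we have $B\to C$, so $\Sigma_B$ is positive definite for small $\delta$. By the choice of $B$ we have $B\T v=C\T u$, and hence
\[
 R_B\T v=(R^{KK})\T(u-\delta w)+(R^{LK})\T C\T u=\tilde R\T u-\delta(R^{KK})\T w .
\]
The entries of this vector in $S$ are all negative. On the other hand, $\pi^K$ is equivalent to Lebesgue measure by (F1), and it solves the BAR for $(\Sigma_B,-R_Bm^K,R_B)$ by Lemma~\ref{lem:family}. This contradicts Lemma~\ref{lem:max}.

\medskip
Steps 1 and 3 prove (a). By Step 2 and Lemma~\ref{lem:family}, $\pi^K$ and $(\nu^K_j)_{j\in K}$ solve the BAR for $(\tilde\Sigma,\tilde\mu,\tilde R)$. As $\tilde\Sigma$ is positive definite and $\tilde R$ is completely-$\cS$, (F2) gives (b). \qed

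\subsection{Proof of Theorem \ref{thm:ff}}

Suppose first that $\pi$ is decomposable and $\pi^K$ has product form. Then $\pi$ is also decomposable with respect to $(\{i\},J\setminus\{i\})$ for each $i\in K$. Applied to this partition, Lemma~\ref{lem:split} and \eqref{eq:K} show that $\psi_i(\theta)=-\Lambda_{ii}\theta_i$ for real $\theta\le0$. Thus $a(x)=-\Lambda x$ for real $x\le0$. Now \eqref{eq:K} is the first condition in \eqref{eq:cond}, and \eqref{eq:mixed} with $R^{KL}=0$ is the second.

For the converse, recall that $m=-Q\mu>0$ by \eqref{eq:stable}. Let $\pi'$ be the product over $i\in K$ of the exponential distributions with rates $m_i/\Lambda_{ii}$. Let $\nu'_i$ be obtained from $\pi'$ by replacing its $i$th factor by a mass $m_i$ at $0$. The function $\psi$ of $(\pi',\nu')$ is $x\mapsto-\Lambda x$.

Let $\pi''$ and $\nu''$ be the stationary distribution and boundary measures of the $(\Sigma^{LL},\tilde\mu(L),R^{LL})$-SRBM, and call their function $\psi''$. Since $R^{KL}=0$, we have $Q^{LL}R^{LL}=I$, so $\tilde\mu(L)=-R^{LL}m^L$. By Lemma~\ref{lem:quad}, $\nu''_j$ therefore has mass $m_j$.

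Now consider $\pi'\otimes\pi''$ together with $\nu'_i\otimes\pi''$ for $i\in K$ and $\pi'\otimes\nu''_j$ for $j\in L$. These boundary measures have masses $m$, and the associated function is $(x,y)\mapsto(-\Lambda x,\psi''(y))$. For this function, the left side of \eqref{eq:quad} equals
\[
 \tfrac12\br{x,(\Sigma^{KK}-2R^{KK}\Lambda)x}+\br{y,(\Sigma^{LK}-R^{LK}\Lambda)x}
 +\Bigl(\tfrac12\br{y,\Sigma^{LL}y}+\br{y,R^{LL}\psi''(y)}\Bigr).
\]
The first two terms vanish by \eqref{eq:cond}, and the last by Lemma~\ref{lem:quad}. Hence these measures solve the BAR for $(\Sigma,\mu,R)$, again by Lemma~\ref{lem:quad}. By (F2) and uniqueness, $\pi=\pi'\otimes\pi''$. \qed

\section{Concluding remarks}\label{sec:concl}

The choice $B=0$ in Lemma~\ref{lem:family}, combined with (F2), gives a second description of the marginal. Under the hypotheses of Theorem~\ref{thm:marg}, $\pi^K$ is also the stationary distribution of the SRBM with data
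\[
 \bigl(\Sigma^{KK},\ R^{KK}(Q\mu)^K,\ R^{KK}\bigr),
\]
whose covariance and reflection matrices are simply blocks of the original ones. When $K=\{i\}$, the two descriptions say that $\pi^{\{i\}}$ is exponential with rate
\[
 -\frac{2Q_{ii}[Q\mu]_i}{[Q\Sigma Q\T]_{ii}}=-\frac{2R_{ii}[Q\mu]_i}{\Sigma_{ii}} .
\]
The left side is the rate in \cite[Corollary 1]{DMW}, and the right side is the rate in the product form of \cite{HWb}. So the two rates agree as soon as the $i$th coordinate is independent of the others.

Our argument uses the independence of the two blocks in full, through \eqref{eq:mixed}. It does not address the questions about a weaker form of independence that are raised in \cite[Section 4]{DMW}.

\appendix

\section{Matrix classes}\label{app:matrix}

A square matrix $A$ is an \emph{$\cS$-matrix} if $Aw>0$ for some $w>0$. It is \emph{completely-$\cS$} if each of its principal submatrices is an $\cS$-matrix; in particular, its diagonal entries are then positive. We use two classical facts.
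\begin{enumerate}
\item[(M1)] If $A$ is not an $\cS$-matrix, then $A\T u\le0$ for some nonzero $u\ge0$. This is Ville's theorem of the alternative; see \cite{CPS}.
\item[(M2)] The transpose of a completely-$\cS$ matrix is completely-$\cS$; see \cite{RW} or \cite[Section 3.9]{CPS}.
\end{enumerate}

\section{Exponential test functions}\label{app:exp}

We check that \eqref{eq:bar} holds for all $f\in C_b^2(\R^d_+)$ once it holds for $e^{\br{\theta,z}}$ with real $\theta\le0$. This is known (see the appendix to the arXiv version of \cite{DMWgeo}), and we include a proof for completeness.

First let $f$ have compact support. Then $g(s)=f(-\log s_1,\dots,-\log s_d)$ extends by zero to a $C^2$ function on $[0,1]^d$. Choose polynomials $g_n$ that converge uniformly to $g$ together with their first two derivatives, for example the Bernstein polynomials of $g$. Each $f_n(z)=g_n(e^{-z_1},\dots,e^{-z_d})$ is a linear combination of the given exponentials. Since $\partial/\partial z_i=-s_i\,\partial/\partial s_i$, the $f_n$ converge uniformly to $f$ together with their first two derivatives. The measures are finite, so \eqref{eq:bar} holds for $f$.

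For general $f$, apply this to $f(z)\chi(z/n)$, where $\chi$ is smooth, has compact support and equals $1$ near $0$. Then let $n\to\infty$ and use dominated convergence.

\end{document}
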